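\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\wt}{\mathrm{wt}}

\title[The Borman--Sheridan class]{A short proof of Seidel's differential equation\\ for the Borman--Sheridan class}
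\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seidel showed that for a Lefschetz fibration with anticanonical fibre, subject to a linear condition on Gromov--Witten invariants, the Borman--Sheridan class in symplectic cohomology satisfies a Riccati equation. We give a short proof. It takes place in the Floer complex of the closed total space, where the equation follows from the formula for the quantum square of the fibre class and the symmetry of a mixed second derivative.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:riccati}
\nabla s-\psi\, s\bullet s+\eta s+4z^{(2)}\psi\, e=0,
\end{equation}
due to Seidel \cite[Theorem 2.11]{S3}. One starts with a Lefschetz fibration $F\to\bC P^1$ whose fibre $M$ is dual to $c_1(F)$. The unit $e$ and the Borman--Sheridan class $s$ lie in the symplectic cohomology of $E=F\setminus M$, and $\nabla$ differentiates with respect to the Novikov variable $q$. The coefficients come from the Gromov--Witten invariants $z^{(1)},z^{(2)}$ which count sections and bisections, through an assumed relation $q^{-1}[\omega_F]=\psi z^{(1)}-\eta[M]$.

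Three of the four terms in \eqref{eq:riccati} can be seen in the quantum cohomology of $F$. If a second variable $t$ records the degree of a curve over $\bC P^1$, then $[M]\ast[M]=tz^{(1)}+4t^2z^{(2)}$. In terms of $\lambda=t^{-1}[M]$, the assumed relation reads
\begin{equation}\label{eq:quantum}
t^{-1}q^{-1}[\omega_F]=\psi\,\lambda\ast\lambda-\eta\lambda-4z^{(2)}\psi
\end{equation}
(compare the treatment of quantum multiplication by $[M]$ in \cite[Section 3]{S2}). Apply the PSS map \cite{PSS} to this. The image of $\lambda$ has leading term $s$, so we need to know that the image of the left hand side has leading term $\nabla s$. The reason is a symmetry. The $\partial_q$-derivative of the image of $[M]$, and the $t\partial_t$-derivative of the image of $q^{-1}[\omega_F]$, both count thimbles which meet cycles representing those two classes. To give ``leading term'' a meaning, we use a pair of subcomplexes $I\subset L$ of the ordinary Floer complex of $F$, whose quotient is the Floer complex of $E$.

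The proof in \cite[Sections 8--11]{S3} constructs an auxiliary connection, evaluates it on $s$ by means of thimbles tangent to $M$ and ghost bubbles, relates the resulting class to $s\bullet s$, and finally compares the auxiliary connection with $\nabla$. None of those steps occurs here. Beyond the homotopies familiar from the theory of the PSS map, we need two families of thimbles (Lemmas \ref{th:rotation} and \ref{th:symmetry}). A second route, through $S^1$-equivariant theory, is sketched in \cite[Section 3]{S3} for $\dim E>4$. Wilkins \cite{W} has proved the enumerative conjecture which it requires; it also needs a comparison of $\nabla$ with the Gauss--Manin connection. We use no equivariant theory.

Several of our ingredients have precedents. Recovering the symplectic cohomology of a divisor complement from a filtered Floer complex of the closed manifold is the idea of Borman, Sheridan and Varolgunes \cite{BSV}. The complexes $L$ play the role that deformed symplectic cohomology has in \cite{BES,PS}; since they sit inside an ordinary Floer complex, they inherit its product and bracket. The estimates behind Lemma \ref{th:weight} appear in \cite[Sections 7a and 10a]{S3} and \cite[Section 2.1]{PS}. The cochain $\nu$ of Section \ref{sec:bs} is Seidel's, and Lemma \ref{th:rotation} is his \cite[Proposition 8.6]{S3}, with the two moduli spaces of that proof merged into one. The new step is Proposition \ref{th:derivative}, which reduces \eqref{eq:riccati} to \eqref{eq:quantum}.

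Section \ref{sec:result} states the theorem, and Section \ref{sec:floer} sets up the Floer theory. Sections \ref{sec:bs} and \ref{sec:connection} treat the right and left hand sides of \eqref{eq:quantum}, respectively, and Section \ref{sec:sh} combines them. We take definitions and sign conventions from \cite{S3}, but none of its results. The analytic input is standard Floer theory on closed manifolds, in the form stated in Section \ref{subsec:operations}.

\section{The result}\label{sec:result}

\subsection{The geometric situation}
Let $\bK$ be the field of series $\sum c_jq^{d_j}$ with $c_j,d_j\in\bR$ and $d_j\to\infty$.

\begin{setup}
$(F,\omega_F)$ is a closed connected symplectic manifold, and $M\subset F$ is a closed symplectic submanifold of codimension two, with trivial normal bundle, which is Poincar\'e dual to $c_1(F)$. Write $E=F\setminus M$.
\end{setup}

This covers the Lefschetz fibrations mentioned above. Let $z^{(j)}\in H^{4-2j}(F;\bK)$ be the one-point genus zero Gromov--Witten invariant for curves whose intersection number with $M$ is $j$, each curve being weighted by $q^{\mathrm{area}}$. We regard $z^{(2)}$ as an element of $\bK$.

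\begin{assumption}\label{th:assumption}
For some $\psi,\eta\in\bK$, one has $q^{-1}[\omega_F]=\psi z^{(1)}-\eta[M]$ in $H^2(F;\bK)$.
\end{assumption}

\subsection{The differential equation}
Symplectic cohomology $\SH^*(E)$ is a graded $\bK$-algebra, with product $\bullet$ and unit $e$. The Borman--Sheridan class $s\in\SH^0(E)$ counts thimbles in $F$ which meet $M$ once; see also \cite{GP}. A {\em bounding cochain} is a primitive of the Floer cocycle which represents the PSS image of $q^{-1}[\omega_E]$. It determines a connection $\nabla$ on $\SH^*(E)$ and a class $a\in\SH^0(E)$. The formulae are recalled in Section \ref{subsec:objects}.

\begin{theorem}[Seidel {\cite[Lemma 2.10 and Theorem 2.11]{S3}}]\label{th:main}
Under Assumption \ref{th:assumption}, there is a bounding cochain for which
\[
a=-\psi s,\qquad \nabla s-\psi\, s\bullet s+\eta s+4z^{(2)}\psi\, e=0.
\]
\end{theorem}

The general relations of $\nabla$ with the product, bracket and BV operator \cite[Section 2a]{S3} will not be needed, and we do not reprove them.

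\section{Floer cohomology}\label{sec:floer}

\subsection{The Cauchy--Riemann equation}
All auxiliary data will be split near $M$.

\begin{setup}\label{th:setup-f}
Identify a closed neighbourhood $U$ of $M$ symplectically with $B\times M$, where $B\subset\bC$ is a closed disc centered at $0$. Write $p:U\to B$ for the projection and $U^\circ$ for the interior of $U$. Fix a second slice $M'=p^{-1}(b')\subset U^\circ$, $b'\neq0$. Represent $[\omega_F]$ by a real linear combination $\Omega$ of closed oriented submanifolds, transverse to $M$ and $M'$.

We use compatible almost complex structures which have the form $i\oplus J_b$ on $U$, where $J_b$ is a structure on $M$ depending on $b\in B$. A time-dependent Hamiltonian has {\em slope} $\alpha\in(0,\infty)\setminus\bZ$ if its vector field on $U$ is the sum of $-2\pi i\alpha\, b\partial_b$ and a Hamiltonian vector field on $M$. Each one-periodic orbit then lies either in $M$ or outside $U$. We assume that the orbits are nondegenerate and avoid $\Omega$.
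\end{setup}

\begin{setup}\label{th:setup-sigma}
Our domains are $\Sigma=\bC\setminus\{z_1,\dots,z_m\}$, $m\leq2$, considered up to translations and positive dilations. The $z_j$ are inputs, and $z_0=\infty$ is the output. For $m=0$ we call $\Sigma$ a thimble. The ends are parametrized by $z=\mathit{const}+c\,e^{-2\pi w}$, $w\in\bC/i\bZ$, with $\mathrm{im}(w)$ as the time variable. The direction of $c$ is the framing; it is positive real unless we say otherwise.

Given Hamiltonians of slopes $\alpha_0\geq\alpha_1+\cdots+\alpha_m$ at the ends, choose a real one-form $\gamma$ with $d\gamma\leq0$, equal to $\alpha_j\,d\,\mathrm{im}(w)$ on the $j$-th end. Choose domain-dependent almost complex structures, and a one-form $X$ with values in Hamiltonian vector fields, which on $U$ is the sum of $-2\pi i\,b\partial_b\otimes\gamma$ and a term pulled back from $M$. On the ends, these data converge exponentially to those of the Floer equation. By a {\em solution} we mean a map $u:\Sigma\to F$ with $(du-X)^{0,1}=0$ which converges to one-periodic orbits $x_0,\dots,x_m$. The {\em gap} of the domain is the integer
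\[
g=\lfloor\alpha_0\rfloor-\lfloor\alpha_1\rfloor-\cdots-\lfloor\alpha_m\rfloor\geq0.
\]
\end{setup}

\begin{lemma}\label{th:normal}
There is a function $\phi:\Sigma\to\bC$, with subharmonic real part, such that $f=e^\phi\, p(u)$ is holomorphic on $u^{-1}(U^\circ)$ for every solution $u$. If an input $x_j$ lies in $M$, then $f$ has order at least $\lfloor\alpha_j\rfloor+1$ at $z_j$. If $x_0$ lies in $M$, then $f$ has order at least $-\lfloor\alpha_0\rfloor$ at $\infty$.
\end{lemma}

\begin{proof}
The function $v=p(u)$ satisfies $\bar\partial v+2\pi i\gamma^{0,1}v=0$. On the ends, $2\pi i\gamma^{0,1}$ is $\bar\partial$ of $\alpha_j\log|z-z_j|$, respectively of $\alpha_0\log|z|$. Because $H^{0,1}(\bC P^1)=0$, we can solve $\bar\partial\phi=2\pi i\gamma^{0,1}$ by a function which differs from those expressions by bounded terms. Then $f$ is holomorphic, and $i\partial\bar\partial\,\mathrm{re}(\phi)=-\pi\,d\gamma\geq0$. At an end where $v\to0$, we have $f=o(|z-z_j|^{\alpha_j})$, respectively $f=o(|z|^{\alpha_0})$.
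\end{proof}

\subsection{Operations}\label{subsec:operations}
Let $\CF^*(F,H)$ be the free $\bK[t^{\pm1}]$-module generated by all one-periodic orbits of $H$, including those in $M$. It is graded by trivializing the canonical bundle away from $M'$ and setting $|t|=2$. In the differential $d$ and in all other operations, an isolated solution is counted with
\begin{equation}\label{eq:count}
\pm\, q^{u\cdot\Omega}\,t^{u\cdot M'}.
\end{equation}

Here is the form in which we use the standard theory; see \cite{FHS,HS,PSS,Sch} and \cite[Chapters 6, 10 and 12]{MS}. Take a family of domains over an oriented manifold $P$, carrying marked points, each of which is constrained to map to a pseudo-cycle of even codimension with $\bK$-coefficients. Where the domains degenerate, the data are given by gluing. (Gluing with neck length $\ell$ means scaling the inserted surface by $e^{-\ell}$. Further perturbations, decaying as the necks lengthen, are always understood.) For generic data, counting solutions defines an operation $\Phi_P$, and
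\begin{equation}\label{eq:boundary}
(-1)^{\dim P}\,d\,\Phi_P-\Phi_P\,d+\Phi_{\partial P}=0.
\end{equation}
The last term is the sum over the codimension one faces of the compactified family. These are of three kinds:
\begin{itemize}
\item the ordinary boundary of $P$;
\item breaking of the domain into two pieces, one of which may be a Floer trajectory carrying a marked point;
\item collision of two marked points along a real ray, after which both lie on a pseudo-holomorphic sphere.
\end{itemize}
All other sphere bubbling has codimension at least two. That includes bubbling at a collision which takes place along a codimension two submanifold of $P$. A face $P_1\times P_2$, on which the second family is inserted into the first, contributes $(-1)^{\dim P_1\dim P_2}$ times the composition of the two operations, with the Koszul rule applied to the inputs. These signs are those of \cite[Sections 5a--5b]{S3}.

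The standard theory needs the absence of spheres with negative Chern number, and transversality. Since our data are restricted on $U$, both must be checked.

\begin{lemma}\label{th:generic}
For the almost complex structures of Setup \ref{th:setup-f}, no pseudo-holomorphic sphere has negative Chern number. Transversality holds for generic data in our class, provided that each domain with $l$ marked points either has $g\geq m+l-1$, or is a cylinder with $g=0$ and one marked point, constrained to $M'$ or $\Omega$.
\end{lemma}

\begin{proof}
A sphere not contained in $M$ meets $M$ nonnegatively. A sphere contained in $M$ has Chern number zero.

A solution or simple sphere which leaves $U$ does so on an open subset of its domain. The data are unrestricted there, so the usual arguments apply. For a curve inside $U$, the linearized operator is triangular with respect to $\bC\oplus TM$. The $TM$ block is handled by varying the data on $M$. For a solution, the proof of Lemma \ref{th:normal} identifies the kernel and (after dualizing) the cokernel of the other block with the cohomology of a line bundle of degree $g-m$ on $\bC P^1$. If $g-m\geq l-1$, this block is onto, and remains so when combined with evaluation at $l$ points. On the exceptional cylinders the degree is $-1$, so the block is invertible and the solution lies in $M$. It then misses $M'$, and meets $\Omega$ only in the transverse intersection $\Omega\cap M$. Finally, a connected union of spheres inside $U$ lies in one slice $p^{-1}(b)$. Its normal bundle is trivial, so it moves freely in the $B$-direction. Together with the transversality of $\Omega$ to $M$ and $M'$, that takes care of the incidence conditions in bubble trees.
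\end{proof}

\subsection{Two subcomplexes}
For an orbit $x$ of a Hamiltonian of slope $\alpha$, set $n(x)=\lfloor\alpha\rfloor$ if $x\subset M$, and $n(x)=0$ otherwise. Put $\hat x=t^{-n(x)}x$. With respect to these generators, the exponent of $t$ in \eqref{eq:count} becomes
\[
\wt(u)=u\cdot M'+n(x_0)-n(x_1)-\cdots-n(x_m).
\]

\begin{lemma}\label{th:weight}
A solution contained in $M$ has $\wt(u)=g$. Any other solution has
\begin{equation}\label{eq:weight}
\wt(u)\geq\#u^{-1}(M)+\#\{j\geq1: x_j\subset M\}.
\end{equation}
If $\wt(u)=0$ and $x_0\subset E$, then $u$ and its limits avoid $U^\circ$.
\end{lemma}

\begin{proof}
The first statement holds because $M\cap M'=\emptyset$. For the second, move $b'$ towards $0$; this leaves $u\cdot M'$ unchanged. By the argument principle, $u\cdot M'$ is the sum of the orders of $f$ at the points of $u^{-1}(M)$ and at the ends with limit in $M$. Now apply Lemma \ref{th:normal}.

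In the last situation, \eqref{eq:weight} shows that $u$ misses $M$ and that all limits lie outside $U$. If $u$ entered $U^\circ$, the superharmonic function $\log|p(u)|=\log|f|-\mathrm{re}(\phi)$ would attain its minimum on $u^{-1}(U^\circ)$. The set of minima would be nonempty, compact and open in $\Sigma$, which is impossible.
\end{proof}

Define $\bK[t]$-submodules $I\subset L\subset\CF^*(F,H)$ by
\begin{equation}
L=\bigoplus_x\bK[t]\,\hat x,\qquad I=tL+\sum_{x\subset M}\bK[t]\,\hat x.
\end{equation}
The following properties are restatements of Lemma \ref{th:weight}. They hold for the contribution of each individual solution.

\begin{corollary}\label{th:rules}
Any operation takes inputs in $L$ to an output in $L$. Moreover:
\begin{enumerate}
\item[(i)] if one input is in $I$, or one constraint is contained in $U^\circ$, the output is in $I$;
\item[(ii)] if $g\geq1$, and either one input is in $I$ or one constraint is $M$, the output is in $tL$.
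\end{enumerate}
\end{corollary}

In particular $L$ and $I$ are subcomplexes. The quotient $\CF^*(E,H)=L/I$ has the orbits in $E$ as a basis over $\bK$, and the operations induced on it count precisely the solutions which stay in $E$. We indicate passage to the quotient by a bar. As in \cite{V}, $\SH^*(E)$ is the direct limit of the cohomology of $\CF^*(E,H)$ as the slope goes to infinity. (For the model based on a single Hamiltonian, see Section \ref{subsec:comparison}.) Note also that $\partial_q$ preserves $L$ and $I$, and that
\begin{equation}\label{eq:euler}
t\partial_t(L)\subset I,
\end{equation}
because $t\partial_t(t^j\hat x)=(j-n(x))\,t^j\hat x$.

\subsection{The objects in the theorem}\label{subsec:objects}
Fix three Hamiltonians $H_\lo,H,H_\hi$, with slopes
\[
\alpha_\lo>1,\qquad\alpha>2\alpha_\lo+1,\qquad\alpha_\hi>2\alpha+1.
\]
With these choices, every domain below satisfies the condition in Lemma \ref{th:generic}. Symbols without a subscript $\lo$ or $\hi$ refer to $H$.

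Continuation maps are denoted by $C$. The product $\bullet:L_\lo\otimes L_\lo\to L$ uses a fixed domain with $m=2$. The bracket $[\cdot,\cdot]:L\otimes L\to L_\hi$ uses the family $z_1=e^{2\pi i\tau}$, $z_2=0$, for $\tau\in\bR/\bZ$. The BV operator $\Delta:L\to L$ uses the cylinders $\bC^*$ with framing $e^{2\pi i\tau}$ at the input.

Fix one thimble $T$, and let $J_0$ be its almost complex structure at the origin. Imposing $u(0)\in K$ defines the PSS cocycle $b_K\in L$ of a pseudo-cycle $K$; in particular $e=[\bar b_F]$. Next, choose thimbles $T_\xi$, $\xi\in\bC$, all with $J_0$ at the origin, such that $T_0=T$. For $\xi=re^{2\pi i\tau}$ with $r\gg0$, $T_\xi$ should be obtained by rotating $T$ by $e^{2\pi i\tau}$ and gluing it, with neck length $r$, into the cylinder with parameter $\tau$ from the definition of $\Delta$. Imposing $u(0)\in K$ in this family gives $\beta_K\in L$, with $d\beta_K+\Delta b_K=0$. For a pseudo-chain $A$ of odd codimension, the same counts acquire boundary terms:
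\begin{equation}\label{eq:chains}
db_A=b_{\partial A},\qquad d\beta_A+\Delta b_A=\beta_{\partial A}.
\end{equation}

Write
\[
k=b_{q^{-1}\Omega},\qquad k'=b_{M'},\qquad b_M=tS.
\]
By Corollary \ref{th:rules}(ii), $S$ is a cocycle in $L^0$. Its image $\bar S$ counts thimbles with limit in $E$, with $u(0)\in M$, and with $u\cdot M=1$. Hence $[\bar S]=s$ is the Borman--Sheridan class. Applying \eqref{eq:chains} and Corollary \ref{th:rules}(i) to the chain $[0,b']\times M$, we get
\begin{equation}\label{eq:move}
k'-tS\in dI.
\end{equation}
The same statements hold for $H_\lo$.

Finally, consider cylinders $\bC^*$ from $H$ to $H_\hi$, with a marked point $\zeta\in\bC^*$ which also serves as the parameter. For $|\zeta|\leq1$, use the data defining $C$. For $\zeta=e^{\ell+2\pi i\tau}$ with $\ell\geq\ell_0\gg0$, take the domain with parameter $\tau$ from the definition of the bracket, glue $T$ into its first input with neck length $\ell$, and dilate so that the origin of $T$ lands at $\zeta$. Constraining $\zeta$ to $q^{-1}\Omega$ defines a map $R:L\to L_\hi$.

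A bounding cochain is a $\theta\in\CF^1(E,H)$ with $d\theta=\bar k$. The associated class and connection are given by
\begin{equation}\label{eq:definitions}
a=[\Delta\theta-\bar\beta_{q^{-1}\Omega}],\qquad
\nabla x=C\partial_qx+Rx-[\theta,x].
\end{equation}
These are the formulae of \cite[Section 11c]{S3}. There, $R$ appears as $\rho_{q^{-1}\Omega}-h^+$, which corresponds to cutting our parameter space along $|\zeta|=1$.

\section{The Borman--Sheridan class}\label{sec:bs}

\subsection{Its square}
Let $Z_j$ be the space of simple $J_0$-holomorphic maps $\bC P^1\to F$, with intersection number $j$ with $M$, which send $0$ to $M$ and $1$ to $M'$. Weighted by $q^{\mathrm{area}}$ and evaluated at $\infty$, it is a pseudo-cycle of codimension $4-2j$. The divisor axiom gives
\begin{equation}\label{eq:divisor}
[Z_1]=z^{(1)},\qquad[Z_2]=4z^{(2)}.
\end{equation}

Count solutions on $T$ with
\begin{equation}\label{eq:ray}
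u(0)\in M,\qquad u(\sigma)\in M',
\end{equation}
where $\sigma\in(0,\infty)$ is a parameter. By Corollary \ref{th:rules}(ii), the result can be written as $-t\nu$ with $\nu\in L^1$. The face $\sigma=0$ contributes $-\sum_jt^jb_{Z_j}$. Only $j=1,2$ occur: a sphere with $j=0$ cannot meet both $M$ and $M'$, and for $j\geq3$ the thimble would belong to a moduli space of dimension $4-2j<0$. The face $\sigma=\infty$ contributes $Qb_M$, where the chain map $Q$ counts Floer trajectories $u:\bC^*\to F$ with $u(1)\in M'$. Dividing \eqref{eq:boundary} by $t$, we obtain
\begin{equation}\label{eq:dnu}
d\nu=b_{Z_1}+tb_{Z_2}-QS.
\end{equation}

\begin{lemma}\label{th:square}
There is a $W\in I^1$ such that
\[
b_{Z_1}-d(\nu+W)=t\,(S_\lo\bullet S_\lo-b_{Z_2}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dnu}, it is enough to show that the cocycles
\[
QS,\qquad QCS_\lo,\qquad k'_\lo\bullet S_\lo,\qquad tS_\lo\bullet S_\lo
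\]
are cohomologous in $I$. The usual gluing homotopy between $b_M$ and $Cb_{M,\lo}$ lies in $tL$, by Corollary \ref{th:rules}(ii). Hence $S-CS_\lo\in dL$. Since $Q(L)\subset I$, that relates the first two cocycles.

Next, take a path of cylinders from $H_\lo$ to $H$, with one marked point constrained to $M'$. At one end of the path, let the point escape through the output. At the other end, let it split off on a thimble, leaving behind the domain of the product. This gives a homotopy between $QC$ and $k'_\lo\bullet(\cdot)$, which takes $L_\lo$ to $I$ by Corollary \ref{th:rules}(i).

The last step follows from \eqref{eq:move}, because $I_\lo\bullet L_\lo\subset I$.
\end{proof}

\subsection{Rotating the ray}
The class $s$ can be recovered from $\nu$.

\begin{lemma}\label{th:rotation}
$\Delta\nu-\beta_{Z_1}+S\in dL+I$.
\end{lemma}

\begin{proof}
Use the parameters $(r,\sigma,\tau)\in[0,\infty)\times(0,\infty)\times\bR/\bZ$, oriented in this order. On $T_\xi$, $\xi=re^{2\pi i\tau}$, impose
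\[
u(0)\in M,\qquad u(\sigma e^{2\pi i\tau})\in M'.
\]
For large $r$, we scale the coordinate on $T_\xi$ so that the inserted copy of $T$ keeps its size. The count lies in $tL$, by Corollary \ref{th:rules}(ii). Its faces contribute as follows.
\begin{itemize}
\item $r=\infty$, with $\sigma$ finite. The thimble and the marked point have been rotated by the same angle, so we see \eqref{eq:ray} inserted into the family defining $\Delta$. The sign from the composition rule cancels that from exchanging $\sigma$ and $\tau$. The contribution is $-t\Delta\nu$.
\item $\sigma=0$. A sphere splits off as in \eqref{eq:dnu}, and $(r,\tau)$ are polar coordinates for $\xi$. The contribution is $t\beta_{Z_1}+t^2\beta_{Z_2}$.
\item $r=0$. The domain is $T$, and the second marked point ranges over all of it. Each solution contributing to $b_M$ is therefore counted $u\cdot M'$ times. The contribution is $-t\partial_t(tS)$, which lies in $-tS+tI$ by \eqref{eq:euler}.
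\item $\sigma=\infty$. The two marked points lie on different components. The thimble is constrained to $M$, so its output is in $tL$; and one of the cylinders following it is constrained to $M'$. By Corollary \ref{th:rules}(i), every such limit contributes an element of $tI$.
\end{itemize}
Hence $t(-\Delta\nu+\beta_{Z_1}-S)\in d(tL)+tI$. Divide by $t$.
\end{proof}

\section{The connection}\label{sec:connection}

\subsection{A symmetry}
Applying $\partial_q$ to \eqref{eq:count} multiplies it by $u\cdot q^{-1}\Omega$, and applying $t\partial_t$ multiplies it by $u\cdot M'$. Thus, each of the two derivatives amounts to adding a freely moving marked point, constrained to the corresponding cycle. In the case of the differential, one uses the translation symmetry to put that point on the unit circle in $\bC^*$, oriented anticlockwise.

Define $R':L\to L_\hi$ in the same way as $R$, with two changes: the constraint is $M'$, and $T$ is glued into the second input of the bracket. (One translates the first input to the origin, so that now $\zeta=-e^{\ell+2\pi i\tau}$.) Set
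\[
D=C\partial_q+R,\qquad D'=C\,t\partial_t+R'.
\]
In the family defining $R$, the face $|\zeta|=\infty$ contributes $[k,\cdot]$, and the face $|\zeta|=0$ contributes $-C(\partial_qd-d\partial_q)$. The family defining $R'$ is analogous. Hence, \eqref{eq:boundary} says that
\begin{equation}\label{eq:commutators}
Dd-dD=[k,\cdot],\qquad D'd-dD'=[\cdot,k'].
\end{equation}
From \eqref{eq:euler} and Corollary \ref{th:rules}(i), we also have
\begin{equation}\label{eq:dprime}
D'(L)\subset I_\hi.
\end{equation}

\begin{lemma}\label{th:symmetry}
$Dk'-D'k\in dI_\hi$.
\end{lemma}

\begin{proof}
We construct a three-parameter family of thimbles with two marked points: $\zeta_1$, constrained to $q^{-1}\Omega$, and $\zeta_2$, constrained to $M'$.

Glue $T$ into the input of the cylinders defining $R$, with neck length $\ell_2\geq\ell_0$. Let $\zeta_1=\zeta$, and let $\zeta_2$ be the origin of $T$. For $|\zeta|\leq1$ the data do not depend on $\zeta$, so the family extends over $\zeta=0$. Its parameter space is $P=\bC\times[\ell_0,\infty)$. Starting from $R'$ instead, with a neck length $\ell_1\geq\ell_0$ and with the roles of the marked points exchanged, we get a family over another copy $P'$ of that space.

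Over $|\zeta|\geq e^{\ell_0}$, the two families are the same. Both consist of the domains of the bracket with $T$ glued into each input, parametrized by $(\ell_1,\ell_2,\tau)\in[\ell_0,\infty)^2\times\bR/\bZ$. Join $P$ and $P'$ along this common part. The boundary of the union is a two-sphere, made up of the discs $\{|\zeta|\leq e^{\ell_0}\}\times\{\ell_0\}$ in $P$ and $P'$. The positions $(\zeta_1,\zeta_2)\in\bC^2$, the Floer data, and the group of translations and positive dilations all form contractible spaces. We can therefore extend the family over a ball bounding that sphere. Do this so that $\zeta_1-\zeta_2$ is transverse to zero. Collisions then occur in codimension two, and do not produce a face.

The resulting parameter space has no boundary. As $\ell_2\to\infty$ in $P$, there are two faces. On the first, $\zeta_1$ remains on the cylinder, which gives $Rk'$. On the second, $\zeta_1$ moves freely on the inserted thimble, which gives $C\partial_qk'$. With $P$ oriented by $\ell_2$ followed by the complex orientation of $\zeta$, they add up to $Dk'$. In the same way, the faces $\ell_1\to\infty$ of $P'$ add up to $D'k$. All remaining degenerations have three components, hence codimension two.

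On the common part, the two orientations are $d\ell_2\wedge d\ell_1\wedge d\tau$ and $d\ell_1\wedge d\ell_2\wedge d\tau$, which are opposite. By \eqref{eq:boundary}, our family defines a primitive of $Dk'-D'k$. That primitive lies in $I_\hi$, because one of the constraints is $M'$.
\end{proof}

\subsection{Differentiating the Borman--Sheridan class}
The rest of the computation is algebra. It does not involve Assumption \ref{th:assumption}.

\begin{proposition}\label{th:derivative}
Suppose that $k-d\Theta=ty$, with $\Theta\in L^1$ and $y\in L^0$. Then $\theta=\bar\Theta$ is a bounding cochain, and its connection satisfies $\nabla s=[\bar y]$ in $\SH^0(E)$.
\end{proposition}

\begin{proof}
The first statement holds because $tL\subset I$. Note that $y$ is a cocycle. The map $\hat\nabla=D-[\Theta,\cdot]:L\to L_\hi$ commutes with $t$, takes $I$ to $I_\hi$, and induces $\nabla$ on the quotients. By \eqref{eq:boundary} we have $d[\Theta,x]=-[d\Theta,x]+[\Theta,dx]$, so \eqref{eq:commutators} gives
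\begin{equation}\label{eq:almost}
\hat\nabla d-d\hat\nabla=[k-d\Theta,\cdot]=t[y,\cdot].
\end{equation}
Modulo $dI_\hi+tI_\hi$, we now find that
\begin{align*}
t\hat\nabla S&\equiv\hat\nabla k'=Dk'-[\Theta,k']
&&\text{by \eqref{eq:move}, \eqref{eq:almost} and $[y,I]\subset I_\hi$,}\\
&\equiv D'k-[\Theta,k']
&&\text{by Lemma \ref{th:symmetry},}\\
&=D'(ty)+dD'\Theta
&&\text{by \eqref{eq:commutators},}\\
&=tCy+tD'y+dD'\Theta\\
&\equiv tCy
&&\text{by \eqref{eq:dprime}.}
\end{align*}
In other words, $t(\hat\nabla S-Cy)=dV+tV'$ for some $V,V'\in I_\hi$. Apply one more continuation map $\tilde C$, with gap at least $1$, to a Hamiltonian whose subcomplexes we call $\tilde I\subset\tilde L$. By Corollary \ref{th:rules}(ii), $\tilde CV\in t\tilde L$. We may therefore divide by $t$, and get
\[
\tilde C(\hat\nabla S-Cy)\in d\tilde L+\tilde I.
\]
Hence $\nabla\bar S$ and $\bar y$ represent the same class in $\SH^0(E)$.
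\end{proof}

\section{Symplectic cohomology}\label{sec:sh}

\subsection{Proof of Theorem \ref{th:main}}
Pseudo-cycles modulo bordism compute integral homology \cite{Z}. Tensor that statement with $\bR$, and apply it to each power of $q$. By Assumption \ref{th:assumption} and \eqref{eq:divisor}, we get a pseudo-chain $A$ with $\bK$-coefficients such that
\[
\partial A=\psi Z_1-\eta M-q^{-1}\Omega.
\]
Set $\Theta=\psi(\nu+W)-b_A$. From \eqref{eq:chains} and Lemma \ref{th:square},
\begin{align*}
k-d\Theta&=\psi\big(b_{Z_1}-d(\nu+W)\big)-\eta\, b_M\\
&=t\,\big(\psi\,S_\lo\bullet S_\lo-\psi\,b_{Z_2}-\eta S\big).
\end{align*}
By \eqref{eq:divisor}, $[\bar b_{Z_2}]=4z^{(2)}e$. Proposition \ref{th:derivative} therefore shows that $\theta=\psi\bar\nu-\bar b_A$ is a bounding cochain, with
\[
\nabla s=\psi\,s\bullet s-4z^{(2)}\psi\,e-\eta s.
\]
For the same bounding cochain, the second part of \eqref{eq:chains} gives
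\[
\Delta\theta-\bar\beta_{q^{-1}\Omega}
=\psi\,(\Delta\bar\nu-\bar\beta_{Z_1})+\eta\,\bar\beta_M+d\bar\beta_A.
\]
Here $\bar\beta_M=0$ by Corollary \ref{th:rules}(i). Lemma \ref{th:rotation} now yields $a=-\psi s$. \qed

\subsection{Hamiltonians of infinite slope}\label{subsec:comparison}
In \cite[Section 11a]{S3}, symplectic cohomology is defined by a single Hamiltonian on $E$. We check that our computation is valid in that model too. In our coordinates, such a Hamiltonian rotates a sequence of annuli in $B$, shrinking towards $0$, clockwise with nonintegral speeds that increase to infinity. The clockwise winding number of an orbit enclosed by one of the annuli is greater than the speed on that annulus.

Take the first annulus to be a collar of $\partial B$. Keep all our data on $F\setminus U$ and over that collar, and continue them inwards as data of this kind. We claim that a solution $u:\Sigma\to E$ whose inputs lie outside $U$ avoids $U^\circ$. This is an instance of the integrated maximum principle of \cite{AS}, as adapted in \cite[Section 11a]{S3}; here is the argument.

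Suppose that the claim fails, and write $v=p(u)$. Choose a regular value $r$ of $|v|$, belonging to the collar, for which $\Sigma_r=\{|v|\leq r\}$ is nonempty. By the Cauchy--Riemann equation, the restriction of $d\arg v+2\pi\gamma$ to $\partial\Sigma_r$ is the outward derivative of $\log|v|$ times the length element, hence is positive. If $\Sigma_r$ is compact, Stokes' theorem gives
\[
0<\int_{\partial\Sigma_r}(d\arg v+2\pi\gamma)=2\pi\int_{\Sigma_r}d\gamma\leq0.
\]
Otherwise $\Sigma_r$ contains the output end, whose limit has clockwise winding number $N>\alpha_0$, and
\[
0\leq\int_{\partial\Sigma_r}(d\arg v+2\pi\gamma)=2\pi\int_{\Sigma_r}d\gamma+2\pi(\alpha_0-N)<0.
\]
Both are absurd, which proves the claim.

Consequently, the complexes $\CF^*(E,H)$ used above are subcomplexes of those of infinite slope, and all operations, including the ones in \eqref{eq:definitions}, restrict to ours. The two identities of Theorem \ref{th:main} were obtained at finite slope, so they hold in this model as well.

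\end{document}
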